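\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\oG}{\overline G}
\newcommand{\oT}{\overline T}
\newcommand{\dG}{\check G}
\newcommand{\dT}{\check T}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\dt}{\check{\mathfrak t}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
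\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\title{Generic unramified representations of Brylinski-Deligne covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a tame Brylinski-Deligne cover of a split reductive $p$-adic group, we determine which unramified representations have a Whittaker model. The answer is an inequality on the nilpotent element attached to the Satake parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a split reductive $p$-adic group, the Casselman-Shalika formula \cite{CS80} shows which unramified representations have a Whittaker model. They are those whose Satake parameter takes the value $q$ on no root of the dual group (see also \cite{Li92,BM94}). This fact is in constant use, since it restricts the local components of generic automorphic representations.

On a covering group the situation is different. A principal series has many Whittaker functionals, and its unramified constituent can keep some of them even when the principal series is highly reducible. For instance, the theta representation of an $n$-fold Kazhdan-Patterson cover of $\GL_r$ is generic whenever $r\le n$ \cite{KP84}. Formulas for unramified Whittaker functions exist, but they are long sums whose vanishing is hard to detect. Ginzburg \cite{Gin18} studied the following problem.
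\begin{itemize}
\item Which unramified representations of a covering group have no Whittaker model?
\end{itemize}

We solve this problem for tame covers of all split groups, under the usual assumption that the field contains the $2n$-th roots of unity.

Let $\oG$ be an unramified Brylinski-Deligne cover of degree $n$, with quadratic form $Q$. Put $n_\al=n/\gcd(n,Q(\al^\vee))$. The dual group has roots $\ta=n_\al\al^\vee$, and we write $\dg$ for its semisimple Lie algebra. Let $\pi$ be an irreducible genuine unramified representation with Satake parameter $s$. Let $e$ be a general element of the $q$-eigenspace of $s$ on $\dg$. It is nilpotent, so it lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$, and we may take $h$ in the Cartan subalgebra.

\begin{Thm}[Theorem \ref{thm:main}]
The representation $\pi$ has a Whittaker model for some generic character if and only if
\[
\ta(h)<2n_\al\qquad\text{for every root }\al.
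\]
\end{Thm}

If all $n_\al$ are equal to $m$, the condition says that $(\mathrm{ad}\,e)^{2m}=0$. For $n=1$ it says that $e=0$, which is the classical criterion.

Several cases were known. Ginzburg \cite{Gin18} proposed a conjectural answer, and proved it for $\GL_r$ with $n\ge r-1$ and for $G_2$ with $n\ne2$. Theta representations are treated in \cite{KP84,Gao17}, and regular inducing characters in \cite{Gao20,GGK}. For $\GL_r$, relative theta representations are treated in \cite{Suz98,Cai19}, and all irreducible representations of Kazhdan-Patterson and Savin covers in \cite{GWZ26}. We know of no earlier criterion for general parameters outside type $A$ and $G_2$. The nilpotent elements in the theorem also form the associated varieties of admissible affine vertex algebras \cite{Ara15}, but we do not use this.

Our proof uses the first step of the scheme by which Cai \cite{Cai19}, building on Suzuki and Kaplan, evaluates unramified Whittaker functions on covers of $\GL_r$. That scheme has three steps. The function vanishes whenever a Levi subgroup carries a non-generic theta representation. A degree bound controls what is left. Finally, one term is shown to survive.

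We apply the first step to the whole space of Whittaker functionals. After the specialization $q\to1$ of \cite{BM89,Ree00}, this space is built from multiplicity spaces in the cohomology of a Springer fibre. The other two steps have loose analogues here: the dimension of the fibre resembles the degree, and a surviving term comes from the Jacobson-Morozov parabolic subgroup. Outside type $A$, theta representations no longer account for all the vanishing (Examples \ref{ex:G2} and \ref{ex:E6}).

We do not treat wild covers, and we do not compute the wavefront set of a non-generic representation.

The paper is arranged as follows. Sect.~\ref{sec:prelim} fixes notation and recalls facts on Springer representations. Sect.~\ref{sec:unram} translates genericity into a statement about Weyl groups. Sect.~\ref{sec:inductive} compares a group with its Levi subgroups, and Sect.~\ref{sec:bounds} proves the degree bounds. The main theorem is proved in Sect.~\ref{sec:main}.

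\section{Preliminaries}\label{sec:prelim}

\subsection{Covering groups}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $O_F$, uniformizer $\varpi$ and residue field of size $q$. We assume that $p\nmid n$ and $\mu_{2n}\subset F^\times$. Let $G$ be a split connected reductive group over $F$, with Borel subgroup $TU$, roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. Write $Y$, $Y^{sc}$ and $Y_{ad}$ for the cocharacter, coroot and coweight lattices.

Let $\oG$ be a degree $n$ Brylinski-Deligne cover of $G(F)$, with $W$-invariant quadratic form $Q$ on $Y$ and bilinear form $B_Q$. Thus $B_Q(\al^\vee,y)=Q(\al^\vee)\la\al,y\ra$. We fix a splitting of $\oG$ over $K=G(O_F)$, and we assume that one exists. All representations are genuine for a fixed embedding $\mu_n\hookrightarrow\bc^\times$. A representation is \emph{generic} if it has a nonzero Whittaker functional for some generic character of $U$. When $G$ has connected centre, all generic characters are conjugate under $T(F)$.

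\subsection{The dual root system}

Let $R=\{\ta=n_\al\al^\vee\}$, and let $\Lambda\subset P$ be its root and weight lattices. Note that $P\subset Y_{ad}$. Let $\dG$ be the simply connected complex group with root system $R$, with maximal torus $\dT$ and Lie algebras $\dg\supset\dt$. By a \emph{subgroup} of $\dG$ we mean a connected reductive subgroup containing $\dT$. Its roots inherit the integers $n_\al$.

Consider an irreducible component of $R$, or of the root system of a subgroup. Let $\ell\in\{1,2,3\}$ be the ratio of its squared root lengths, and let $m$ be the largest $n_\al$ on it. There are two kinds of components.
\begin{enumerate}
\item[(I)] All $n_\al$ equal $m$. If $\ell>1$, then $\ell\nmid m$, and the component is dual to the corresponding system of roots $\al$.
\item[(II)] We have $\ell>1$, $n_\al=m$ for $\ta$ long, and $n_\al=m/\ell$ for $\ta$ short. The map $\al\mapsto\ta$ extends to a linear isomorphism.
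\end{enumerate}
We call all roots of a component of kind (I), and the short roots of a component of kind (II), \emph{critical}. On critical roots $n_\al$ has a constant value $m_0$, equal to $m$ or $m/\ell$.

\begin{Def}
A nilpotent element $e$ is \emph{small} if $\ta(h)<2n_\al$ for all $\al$, where $h\in\dt$ is conjugate to the neutral element of an $\mathfrak{sl}_2$-triple through $e$.
\end{Def}

It is enough to test critical roots, because a long root is a sum of two short roots.

\subsection{Springer representations}

Let $L$ be a subgroup of $\dG$, with roots $R_L$ and Weyl group $W_L$. For nilpotent $e\in\mathrm{Lie}\,L$, let $\cB_e^L$ be the Springer fibre and $A_L(e)$ the component group of the centralizer. We write $H_L(e)$ for the total cohomology of $\cB^L_e$. The Springer action of $W_L$ is normalized so that $H^0$ is trivial.

\begin{Thm}\label{thm:springer}
\begin{enumerate}
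\item If $M$ is a Levi subgroup of $L$ and $e\in\mathrm{Lie}\,M$, then $H_L(e)\simeq\Ind_{W_M}^{W_L}H_M(e)$.
\item Let $\lambda$ be a character of the coroot lattice of $L$. Let $R_\lambda$ be the set of roots on whose coroots $\lambda$ is trivial, and let $W_\lambda$ be its Weyl group. There is a nilpotent orbit $\cO_\lambda$, whose Springer fibres have dimension $|R_\lambda^+|$, such that the following are equivalent:
\begin{enumerate}
\item $e\in\overline{\cO}_\lambda$;
\item the sign character of $W_\lambda$ occurs in $H_L(e)$;
\item the sign character of $W_\lambda$ occurs in $H_L(e)^{A_L(e)}$.
\end{enumerate}
If $R_\lambda$ is the root system of a Levi subgroup, then $\cO_\lambda$ is its Richardson orbit.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) is the Alvis-Lusztig induction theorem \cite{Lus04}. In (2), the truncated induction $j_{W_\lambda}^{W_L}\sgn$ is the Springer representation of an orbit $\cO_\lambda$ with the trivial local system \cite{Lus09}. By \cite{AA07}, every constituent of $\Ind_{W_\lambda}^{W_L}\sgn$ is attached to an orbit in $\overline\cO_\lambda$. By \cite{BoM83}, the multiplicity spaces in $H_L(e)$ are the stalks at $e$ of the corresponding intersection complexes. This shows that (b) implies (a). The intersection complex of $\overline\cO_\lambda$ has a nonzero $A_L(e)$-invariant vector in its lowest stalk at each point of $\overline\cO_\lambda$. Hence (a) implies (c).
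\end{proof}

The orbits $\cO_\lambda$ have been used for theta representations in \cite{GT22,KOW}.

\section{Unramified representations}\label{sec:unram}

\subsection{Definition}

Let $\chi$ be an unramified genuine character of $Z(\oT)$. Let $I(\chi)$ be the principal series and $\pi_\chi$ its unramified constituent. The \emph{Satake parameter} is an element $s\in\dT$ with
\[
\ta(s)=\chi(\overline h_\al(\varpi^{n_\al})),\qquad \al\in\Delta,
\]
where $\overline h_\al$ is the canonical lift of $\al^\vee$. It is well defined up to the centre of $\dG$. The centralizer of $s$ has finitely many orbits on $\{x\in\dg:\mathrm{Ad}(s)x=qx\}$. Let $e_s$ be an element of the dense orbit.

\begin{Lem}\label{lem:reduction}
Whether $\pi_\chi$ is generic depends only on $\Phi$, $n$, $Q|_{Y^{sc}}$ and $s$. These data can be realized on a group with connected centre and simply connected derived group.
\end{Lem}

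\begin{proof}
Pull the cover back to the simply connected group $G_{sc}$. The image of $\oG_{sc}$ and the centre of $\oG$ generate a normal subgroup of finite index. So $\pi_\chi$ restricts to a finite sum of $\oT$-conjugate irreducible representations of $\oG_{sc}$, and it is generic if and only if any one of them is. One of them is unramified with parameter $s$.

Put $Y'=Y^{sc}\oplus Y_{ad}$, with coroots $(\al^\vee,0)$ and roots $(y,z)\mapsto\la\al,y+z\ra$. This defines a group $G'$ with connected centre and derived group $G_{sc}$. The form $Q(y)+B_Q(y,z)$ is integral and $W$-invariant, so $\oG_{sc}$ extends to a cover of $G'$. Conjugation by $y'(u)$, with $y'\in Y'$ and $u\in O_F^\times$, multiplies a lift of $\varpi^x$ by the Hilbert symbol $(u,\varpi)_n^{\pm B_Q(y',x)}$. As functions of $x$, these symbols generate the character group of $Y^{sc}/\Lambda$. Hence two unramified representations of $\oG_{sc}$ with the same parameter are conjugate under $T'(O_F)$.
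\end{proof}

From now on we assume that $G$ has connected centre and simply connected derived group. Then $Y$ maps onto $Y_{ad}$. Consequently the lattice
\[
X=\{y\in Y:B_Q(y,Y)\subset n\bz\}
\]
satisfies $X\cap Y^{sc}=\Lambda$.

\subsection{Whittaker functionals}

Let $I$ be the Iwahori subgroup. The genuine Iwahori-Hecke algebra $\cH$ is the affine Hecke algebra of $(X,R)$ with parameter $q$ \cite{Sav04,McN12,GGK}. It is generated by $T_\al$ ($\al\in\Delta$) and $\theta_x$ ($x\in X$), with $(T_\al-q)(T_\al+1)=0$ and
\[
T_\al\theta_x-\theta_{\sigma_\al x}T_\al=(q-1)\frac{\theta_x-\theta_{\sigma_\al x}}{1-\theta_{-\ta}}.
\]
Here $\sigma_\al$ is the simple reflection. The generators $T_\al$ act by $q$ on a $K$-fixed vector.

We use the following description of the $I$-fixed vectors $V$ in the Gelfand-Graev representation. It is the rank one local coefficient matrix of \cite[Lemma I.3.3]{KP84} and \cite[Theorem 13.1]{McN16}, written in terms of $T_\al$. See \cite{PP17,SSV21,GGK}.

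\begin{Thm}\label{thm:V}
For an irreducible representation $\pi$ with $\pi^I\neq0$, the space $\Hom_\cH(V,\pi^I)$ is the space of Whittaker functionals on the contragredient of $\pi$. The module $V$ has a basis $v_y$ $(y\in Y)$ in which $\theta_xv_y=v_{y+x}$ and
\begin{equation}\label{eq:T}
T_\al v_y=c_\al(y)\,v_{\sigma_\al y}+(q-1)\frac{1-\theta_{-\ta}^{\,k}}{1-\theta_{-\ta}}\,v_y,\qquad k=\left\lceil\frac{\la\al,y\ra}{n_\al}\right\rceil .
\end{equation}
Here $c_\al(y)=-1$ if $n_\al\mid\la\al,y\ra$. Otherwise $c_\al(y)$ is a Gauss sum of absolute value $q^{1/2}$.
\end{Thm}

The usual shift by $\rho$ has been absorbed into the index, which is possible because $Y$ maps onto $Y_{ad}$.

Let $\cA=\{y:0\le\la\al,y\ra\le n_\al\text{ for all }\al>0\}$ be the closed fundamental alcove of $W\ltimes\Lambda$. For $y\in\cA$, let $W_y$ be the group generated by the simple affine reflections fixing $y$. Let $\cH_y\subset\cH$ be its Hecke algebra, and let $\sgn$ be the character sending each generator to $-1$. The next result is known in various settings \cite{GGK,BP}; we include a proof.

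\begin{Prop}\label{prop:V}
We have $V\simeq\bigoplus_y\Ind_{\cH_y}^\cH\sgn$, where $y\in\cA\cap Y$ runs over representatives of the orbits of $W\ltimes X$ on $Y$. Consequently, $\pi$ is generic if and only if
\begin{equation}\label{eq:sign}
\Hom_{\cH_y}(\sgn,\pi^I)\ne0\qquad\text{for some }y\in\cA\cap Y_{ad}.
\end{equation}
\end{Prop}

\begin{proof}
Fix $y\in\cA\cap Y$, and let $V_y$ be the span of the basis vectors in its orbit. By \eqref{eq:T}, $V_y$ is a submodule. Since $X\cap Y^{sc}=\Lambda$, the stabilizer of $y$ in $W\ltimes X$ is $W_y$. So $V_y$ is free over $\bc[X]$ of rank $|W|/|W_y|$.

Suppose that $\al\in\Delta$, $z\in Y$ and $a=\la\al,z\ra/n_\al\in[0,1]$. Then \eqref{eq:T} gives $T_\al^{-1}v_z=b\,v_{\sigma_\al z}$, where
\begin{equation}\label{eq:b}
|b|=1,\ q^{-1/2},\ q^{-1}\qquad\text{according as}\qquad a=0,\ \ 0<a<1,\ \ a=1.
\end{equation}
Applying this along a reduced word shows that $T_{w^{-1}}^{-1}v_y$ is a nonzero multiple of $v_{wy}$ for each $w\in W$. Hence $v_y$ generates $V_y$.

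If $\sigma_\al y=y$ with $\al\in\Delta$, then $T_\al v_y=-v_y$. Now suppose that $y$ is fixed by the affine simple reflection of a component. Let $\varphi$ be the highest short root of that component of $R$, and let $l$ be the length of $\sigma_\varphi$. The affine generator is
\[
T_0=q^{(l+1)/2}\,\theta_\varphi\,T_{\sigma_\varphi}^{-1},
\]
so $T_0v_y$ is a multiple of $v_y$. The coroots inverted by $\sigma_\varphi$ consist of $\varphi^\vee$ and $(l-1)/2$ pairs with sum $\varphi^\vee$, and $\la\varphi^\vee,y\ra=1$. By \eqref{eq:b}, the coroot $\varphi^\vee$ and each pair contribute $q^{-1}$ to the absolute value. So the eigenvalue of $T_0$ has absolute value $1$. The quadratic relation forces it to be $-1$.

We obtain a surjection $\Ind_{\cH_y}^\cH\sgn\to V_y$. Its source is a direct summand of $\cH$, hence torsion free over $\bc[X]$. Its rank is the multiplicity of $\sgn$ in a principal series module. This multiplicity is $|W|/|W_y|$, as one sees at $q=1$. Therefore the map is an isomorphism. Finally, \eqref{eq:sign} holds for $\pi$ if and only if it holds for the contragredient.
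\end{proof}

\subsection{Passage to the Weyl group}

Let $c\in\dT$ be a compact element. Its centralizer $L_c$ is connected; let $R_c$ be its root system. A \emph{logarithm} of $c$ is an element $\xi\in\dt$ with $\exp(2\pi i\,\ta(\xi))=\ta(c)$ for all $\al$. Put
\[
R_\xi=\{\ta\in R:\ta(\xi)\in n_\al\bz\}\subset R_c,
\]
and let $W_\xi$ be the Weyl group of $R_\xi$.

\begin{Def}\label{def:generic}
Let $e\in\mathrm{Lie}\,L_c$ be nilpotent. The pair $(c,e)$ is \emph{generic} if the sign character of $W_\xi$ occurs in $H_{L_c}(e)$ for some logarithm $\xi$ of $c$.
\end{Def}

This definition involves only the roots and the integers $n_\al$, so it makes sense for every subgroup of $\dG$. It can be checked on each simple factor separately.

\begin{Lem}\label{lem:lambda}
The system $R_\xi$ is of the form $R_\lambda$ in Theorem \ref{thm:springer}, with $L=L_c$.
\end{Lem}

\begin{proof}
We have $\ta\in R_\xi$ if and only if $\al^\vee(\xi)\in\bz$. On a component of $R$ with $\ell=1$, or of kind (II), the map $\ta^\vee\mapsto\al^\vee$ extends linearly. We then take $\lambda(\ta^\vee)=\exp(2\pi i\,\al^\vee(\xi))$.

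On any other component, $\ta^\vee\mapsto\epsilon_\al\al^\vee$ extends linearly for suitable $\epsilon_\al\in\{1,\ell\}$. For $\ta\in R_c$ we have $\al^\vee(\xi)\in\frac1m\bz$, and $\ell$ is prime to $m$. So we may take $\lambda(\ta^\vee)=\exp(2\pi i\,\epsilon_\al\al^\vee(\xi))$.
\end{proof}

It is convenient to treat all logarithms at once. Put
\[
E_c=\bc[Y_{ad}]\otimes_{\bc[\Lambda]}\bc_c .
\]
As a representation of $W_{L_c}$, this is the space of functions on the finite set of characters $t$ of $Y_{ad}$ with $t|_\Lambda=c|_\Lambda$. These characters are the $\exp(2\pi i\xi)$, with $\xi$ a logarithm of $c$. Since $Y_{ad}$ is the weight lattice of $\Phi^\vee$, the stabilizer of $t$ in $W$ is generated by reflections, so it equals $W_\xi$. Hence
\begin{equation}\label{eq:E}
(c,e)\text{ is generic}\iff\Hom_{W_{L_c}}(E_c\otimes\sgn,\ H_{L_c}(e))\ne0 .
\end{equation}

We recall the classification of Kazhdan and Lusztig \cite{KL87}, extended to all lattices $X$ in \cite{Ree02}. Each simple module is a quotient of a standard module $\mathcal M(s,e,\varrho)$. Here $\mathrm{Ad}(s)e=qe$, and $\varrho$ is an irreducible representation of the component group $A(s,e)$ of the centralizer of $(s,e)$. We twist by the Iwahori-Matsumoto involution, so that a regular $e$ gives the character $T_\al\mapsto q$. The module $\mathcal M(s,e_s,1)$ is simple, because $e_s$ lies in the dense orbit, and it is the unramified module $\pi_\chi^I$. Replacing $s$ by $s^{-1}$ affects nothing below.

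\begin{Prop}\label{prop:translate}
Let $c$ be the compact part of $s$.
\begin{enumerate}
\item The representation $\pi_\chi$ is generic if and only if $(c,e_s)$ is generic.
\item If $\pi$ is generic and $\pi^I$ has parameter $(s,e,\varrho)$, then $(c,e)$ is generic.
\end{enumerate}
\end{Prop}

\begin{proof}
All the $\cH_y$ lie in the subalgebra attached to the lattice $\Lambda$. The elements of length zero in $W\ltimes X$ and in $W\ltimes P$ permute $\cA\cap Y_{ad}$. By Clifford theory, \eqref{eq:sign} is therefore unchanged on restricting to this subalgebra and extending to the lattice $P$. So we may suppose that $X=P$.

Write $s=c\,s_1$ and $L=L_c$. Move $(s,q)$ to $(c,1)$ along the path $(c\,s_1^\tau,q^\tau)$, $1\ge\tau\ge0$. The standard modules form a flat family along this path, so the multiplicity of $\sgn$ under $\cH_y$ is constant. At $\tau=0$, the module has the same composition factors as
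\[
\Ind_{W_L\ltimes P}^{W\ltimes P}(c\otimes\Sigma),\qquad \Sigma=\Hom_{A(s,e)}(\varrho,H_L(e));
\]
see \cite{BM89} and \cite[\S8]{Ree00}. Also
\[
\bc[Y_{ad}]=\bigoplus_{y\in\cA\cap Y_{ad}}\Ind_{W_y}^{W\ltimes\Lambda}1 .
\]
Frobenius reciprocity now gives
\[
\sum_{y\in\cA\cap Y_{ad}}\dim\Hom_{\cH_y}(\sgn,\mathcal M(s,e,\varrho))=\dim\Hom_{W_L}(E_c\otimes\sgn,\Sigma).
\]
Together with \eqref{eq:sign} and \eqref{eq:E}, this proves (2) and one direction of (1). If $\varrho=1$, then $\Sigma\supset H_L(e)^{A_L(e)}$. The other direction of (1) follows from Lemma \ref{lem:lambda} and Theorem \ref{thm:springer}(2).
\end{proof}

\section{An inductive formula}\label{sec:inductive}

The vanishing argument of \cite{Cai19} uses two facts. Non-genericity passes from a Levi subgroup to the whole group, and it persists when the parameter is specialized. Here are their counterparts for pairs.

\begin{Lem}\label{lem:levi}
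Let $M$ be a Levi subgroup of $\dG$ with $e\in\mathrm{Lie}(L_c\cap M)$. Then $(c,e)$ is generic for $\dG$ if and only if it is generic for $M$.
\end{Lem}

\begin{proof}
Put $L=L_c$. Theorem \ref{thm:springer}(1) and Mackey's formula give
\[
\Hom_{W_\xi}(\sgn,H_L(e))=\bigoplus_{w\in W_{L\cap M}\backslash W_L/W_\xi}\Hom_{W_{w\xi}\cap W_M}(\sgn,H_{L\cap M}(e)).
\]
Each $w\xi$ is again a logarithm of $c$. The group $W_{w\xi}\cap W_M$ is the pointwise stabilizer of a subspace in a reflection group. It is therefore the Weyl group of $R_{w\xi}\cap R_M$.

A base of $R_M$ extends to a base of $R$. So every logarithm of $c$ for $M$ agrees on $R_M$ with a logarithm for $\dG$. The lemma follows.
\end{proof}

\begin{Lem}\label{lem:closure}
Suppose that $e'$ lies in the closure of the $L_c$-orbit of $e$. If $(c,e)$ is generic, then so is $(c,e')$.
\end{Lem}

\begin{proof}
This follows from Lemma \ref{lem:lambda} and Theorem \ref{thm:springer}(2).
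\end{proof}

\begin{Lem}\label{lem:M}
Let $(c,e)$ be a pair, and let $(e,h,f)$ be a triple in $\mathrm{Lie}\,L_c$. After conjugating by $L_c$, we have $h\in\dt$, and there is a Levi subgroup $M$ of $\dG$ with the following properties.
\begin{enumerate}
\item The element $e$ is distinguished in $L_c\cap M$, and $L_c\cap M$ has the same connected centre as $M$.
\item There is a compact element $z$ in the centre of $M$ with $L_{cz}=L_c\cap M$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $S$ be a maximal torus in the centralizer of the triple in $L_c$. We may assume that $S\subset\dT$ and $h\in\dt$. Let $M$ be the centralizer of $S$ in $\dG$. The maximality of $S$ gives (1). A general compact element of $S$ satisfies (2).
\end{proof}

\section{Degree bounds}\label{sec:bounds}

In this section $R$ is irreducible.

\subsection{Two lemmas}

Let $\hgt$ denote the height in $R$, and put
\[
N=\#\{\ta\in R^+:n_\al\mid\hgt\ta\}.
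\]

\begin{Lem}\label{lem:degree}
If $(1,e)$ is generic, then $\dim\cB_e^{\dG}\ge N$.
\end{Lem}

\begin{proof}
By Theorem \ref{thm:springer}(2), $\dim\cB^{\dG}_e\ge|R_\xi^+|$ for some coweight $\xi$ of $R$. Let $\check\rho$ be the sum of the fundamental coweights. Adding a multiple of $m\check\rho$ to $\xi$ does not change $R_\xi$, so we may take $\xi$ strictly dominant.

Put $d_\al=m/n_\al$. The vectors $d_\al\ta$ form a root system with Weyl group $W$. By Weyl's character and denominator formulas,
\[
\prod_{\ta>0}\frac{u^{d_\al\ta(\xi)}-1}{u^{d_\al\hgt\ta}-1}
\]
is, up to a power of $u$, a specialization of the character with highest weight $\xi-\check\rho$. So it is a polynomial in $u$. Its order of vanishing at a primitive $m$-th root of unity is $|R_\xi^+|-N$, which is therefore non-negative.
\end{proof}

\begin{Lem}\label{lem:outside}
Let $(c,e)$ be generic, and let $(e,h,f)$ be a triple in $\mathrm{Lie}\,L_c$ with $h\in\dt$. Then $\ta(h)<2m_0$ for every critical root $\ta\notin R_c$.
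\end{Lem}

\begin{proof}
Let $\xi$ be as in Definition \ref{def:generic}. We may translate $\xi$ by the coroot lattice of $\Phi^\vee$ without changing $c$ or $R_\xi$. So we may assume that $|\ta(\xi)|\le n_\al$ for all $\al$.

The roots vanishing on $\xi$ lie in $R_\xi$, and they define a Levi subgroup of $L_c$. The sign character of its Weyl group occurs in $H_{L_c}(e)$. Hence $e$ lies in the nilradical of a parabolic subalgebra of $\mathrm{Lie}\,L_c$ whose Levi factor is conjugate to the centralizer of $\xi$. It follows that $e$ is a limit of $L_c$-conjugates of $\varepsilon\xi$ as $\varepsilon\to0$.

Let $Z$ be the irreducible representation whose nonzero weights are the critical roots. For $\zeta\neq1$, let $Z_\zeta$ be the $\zeta$-eigenspace of $c$ in $Z$. It is stable under $L_c$. The eigenvalues of $\xi$ on $Z_\zeta$ lie in $[-m_0,m_0]$, and in a single non-trivial coset of $\bz$. There are at most $2m_0$ of them. Passing to the limit gives $e^{2m_0}=0$ on $Z_\zeta$. So the eigenvalues of $h$ on $Z_\zeta$ are at most $2m_0-1$.
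\end{proof}

\begin{Ex}\label{ex:G2}
Let $R$ be of type $G_2$ with $m=2$, and let $c$ have order two. Then $L_c$ has type $A_1\times A_1$. Take $e$ regular in $L_c$. Each factor on its own has a generic theta representation, since $m=2$. But $\dg/\mathrm{Lie}\,L_c\simeq\bc^2\otimes\bc^4$, and $h$ has the eigenvalue $4=2m_0$ on it. So $(c,e)$ is not generic.
\end{Ex}

\subsection{Distinguished elements}

\begin{Prop}\label{prop:dist}
If $e$ is distinguished in $\dG$ and $(1,e)$ is generic, then $e$ is small.
\end{Prop}

\begin{proof}
\emph{Case 1: $e$ is regular.} This is the case of theta representations. Lemma \ref{lem:degree} gives $N=0$. The heights of the positive critical roots fill an interval starting at $1$. So they are all less than $m_0$. Since $\ta(h)=2\hgt\ta$, the element $e$ is small. This settles type $A$.

\emph{Case 2: $R$ has type $B$, $C$ or $D$.} The partition of $e$ has distinct parts of the same parity. Let $a$ be the largest part. The two largest coordinates of a dominant $h$ are then $a-1$ and $a-3$.

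The orbit closure of $e$ contains an element $e'$ with partition $(a,1,\dots,1)$. It is regular in a Levi subgroup $M$ whose simple factor has type $B_{(a-1)/2}$, $C_{a/2}$ or $D_{(a+1)/2}$. By Lemmas \ref{lem:closure} and \ref{lem:levi}, $(1,e')$ is generic for $M$. By Case 1, $e'$ is small for $M$.

The neutral element of $e'$ also has largest coordinates $a-1$ and $a-3$. So, for each root length, its largest value on a root of $M$ equals the largest value of $h$ on a root of $R$. Hence $e$ is small.

\emph{Case 3: $R$ is exceptional and $e$ is not regular.} Let $2d$ be the largest value of $h$ on a critical root. We must show that $m_0>d$. By Lemma \ref{lem:degree}, it is enough to check that $N>\dim\cB_e$ whenever $m_0\le d$.

In kind (I) we have $N=\sum_i\lfloor \mu_i/m\rfloor$, where the $\mu_i$ are the exponents. This is non-increasing in $m$, so it suffices to take $m=d$. The values of $d$ and $\dim\cB_e$ below come from the tables in \cite[\S13.1]{Car85}.
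\[
\begin{array}{c|ccc||c|ccc||c|ccc}
e&d&\dim\cB_e&N&e&d&\dim\cB_e&N&e&d&\dim\cB_e&N\\\hline
G_2(a_1)&2&1&2&E_7(a_2)&11&2&3&E_8(a_4)&14&4&5\\
F_4(a_1)&7&1&2&E_7(a_3)&9&3&4&E_8(b_4)&13&5&6\\
F_4(a_2)&5&2&4&E_7(a_4)&7&5&6&E_8(a_5)&11&6&8\\
F_4(a_3)&3&4&6&E_7(a_5)&5&7&10&E_8(b_5)&11&7&8\\
E_6(a_1)&8&1&2&E_8(a_1)&23&1&2&E_8(a_6)&9&8&10\\
E_6(a_3)&5&3&5&E_8(a_2)&19&2&3&E_8(b_6)&8&10&11\\
E_7(a_1)&13&1&2&E_8(a_3)&17&3&4&E_8(a_7)&5&16&20
\end{array}
\]
In every case $N>\dim\cB_e$.

In kind (II), the orbit $G_2(a_1)$ has $d=1$, and $N\ge3$ when $m_0=1$. In $F_4$ the heights of the positive roots are
\[
1,1,2,2,3,3,4,4,5,6,7,8\ \text{(short)},\qquad 1,1,2,3,4,5,5,6,7,9,10,11\ \text{(long)}.
\]
So $N=16,7,4,3,2$ for $m_0=1,2,3,4,5$. The orbits $F_4(a_1)$, $F_4(a_2)$, $F_4(a_3)$ have $(d,\dim\cB_e)=(5,1)$, $(4,2)$, $(2,4)$. The inequality holds again.
\end{proof}

\section{Main result}\label{sec:main}

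\subsection{Statement}

\begin{Thm}\label{thm:main}
Let $\oG$ be an unramified Brylinski-Deligne cover of degree $n$ of a split connected reductive group over $F$, where $p\nmid n$ and $\mu_{2n}\subset F^\times$. Let $\pi$ be an irreducible genuine unramified representation with Satake parameter $s$. Then $\pi$ is generic if and only if $e_s$ is small.
\end{Thm}

By Lemma \ref{lem:reduction} and Proposition \ref{prop:translate}(1), the theorem follows from the next statement.

\begin{Prop}\label{prop:main}
A pair $(c,e)$ is generic if and only if $e$ is small.
\end{Prop}

\subsection{Proof of Proposition \ref{prop:main}: vanishing}

Let $(c,e)$ be generic, and take $M$ and $z$ as in Lemma \ref{lem:M}. The elements $c$ and $cz$ take the same values on the roots of $M$. Applying Lemma \ref{lem:levi} twice shows that $(cz,e)$ is generic. So we may assume that $e$ is distinguished in $L_c$.

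Let $\ta$ be a critical root of $R$. If $\ta\notin R_c$, then $\ta(h)<2n_\al$ by Lemma \ref{lem:outside}. Suppose that $\ta\in R_c$. A logarithm of $c$ for $\dG$ is a logarithm of $1$ for $L_c$, with the same system $R_\xi$. So $(1,e)$ is generic for $L_c$. Proposition \ref{prop:dist}, applied to the simple factor containing $\ta$, gives $\ta(h)<2n_\al$. Hence $e$ is small.

\subsection{Proof of Proposition \ref{prop:main}: non-vanishing}

Let $e$ be small. By Lemmas \ref{lem:levi} and \ref{lem:M}, we may replace $\dG$ by a simple factor of $M$. Thus $R$ is irreducible, $L=L_c$ is semisimple, and $e$ is distinguished in $L$.

In particular $e$ is even in $L$. So it lies in the Richardson orbit of the centralizer $Z_L(h)$, and
\begin{equation}\label{eq:JM}
\text{the sign character of }W_{Z_L(h)}\text{ occurs in }H_L(e).
\end{equation}
We show that this term contributes to \eqref{eq:E}.

\emph{Case 1: $\ta(h)$ is even for all $\ta\in R$.} Choose the base so that $h$ is dominant. The values of $h$ on the simple roots are then $0$ and $2$. Let $J$ be the set of simple roots with value $0$. Define $y\in Y_{ad}$ by $\la\al,y\ra=\ta(h)/2$ for $\al\in\Delta$. We claim that
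\begin{equation}\label{eq:interior}
\la\al,y\ra<n_\al\qquad\text{for all }\al>0.
\end{equation}

If $\ell=1$, or $R$ is of kind (II), then $\al\mapsto\ta$ is linear. So $\la\al,y\ra=\ta(h)/2$ for all $\al$, and \eqref{eq:interior} says that $e$ is small.

In the remaining case $R$ is dual to $\Phi$, and $\ell\nmid m$. Let $d$ be the value of $h/2$ on the highest root of $R$, and $d'$ the value of $y$ on the highest root of $\Phi$. Each is the sum of the coefficients of a highest root over the nodes outside $J$. In some order, the two coefficient vectors are
\[
(1,2,\dots,2),\ (2,\dots,2,1);\qquad (2,3,4,2),\ (2,4,3,2);\qquad (3,2),\ (2,3)
\]
in types $B$ and $C$, $F_4$, and $G_2$ respectively. In each case, either $d'\le d$, or $d'=d+1$ and $\ell\mid d'$. Since $d<m$ and $\ell\nmid m$, we get $d'<m$. This proves \eqref{eq:interior}.

By \eqref{eq:interior}, the stabilizer of $y$ in $W\ltimes\Lambda$ is the parabolic subgroup $W_J\subset W$. The orbit of $y$ therefore contributes the summand $\bc[W/W_J]$ to $E_c$. This summand contains the permutation representation of $W_L$ on $W_L/(W_L\cap W_J)$, and $W_L\cap W_J=W_{Z_L(h)}$. By \eqref{eq:JM} and \eqref{eq:E}, the pair $(c,e)$ is generic.

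\emph{Case 2: some $\ta(h)$ is odd.} Write the nodes of the extended Dynkin diagram of $R$ as $\beta_i$, with marks $a_i$, so that $\sum a_i\beta_i=0$. After conjugation, $L$ is obtained by deleting a node $\beta_k$, we have $\beta_k(c)=\exp(2\pi i/a_k)$, and $h$ is dominant for $L$. The centre of $L$ modulo that of $\dG$ is cyclic of order $a_k$, generated by $c$. The element $\exp(\pi ih)$ is a non-trivial involution in this quotient. So $a_k$ is even.

Suppose that $a_k=2$. Then $L$ is the centralizer of $\exp(\pi ih)$. As $e$ is not even, it is not distinguished in $\dG$. So a non-trivial torus centralizes the triple, and this torus lies in $L$. This contradicts the fact that $e$ is distinguished in $L$. Hence $a_k$ is $4$ or $6$.

If $R=F_4$ and $a_k=4$, or $R=E_8$ and $a_k=6$, then all factors of $L$ have type $A$, so $e$ is regular in $L$. The relation $\sum a_i\beta_i=0$ gives $\beta_k(h)=-4$ and $-8$ respectively, and we are in Case 1. Three possibilities remain, all with $\ell=1$ and $a_k=4$:
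\[
A_3+A_3+A_1\subset E_7,\qquad A_7+A_1\subset E_8,\qquad A_3+D_5\subset E_8 .
\]
In each, the first factor listed is the one containing the affine node. Call it $A_j$, so that $j=3,7,3$.

We claim that $m\ge j+2$. In the first case, $\dg$ contains the $L$-module $\wedge^2\bc^4\otimes\wedge^2\bc^4$, on which $h$ has the eigenvalue $8$. In the second, it contains $\wedge^4\bc^8$, on which $h$ has the eigenvalue $16$. In the third, the $D_5$-component of $e$ has partition $(9,1)$ or $(7,3)$, so $h$ takes a value at least $10$ on a root. As $e$ is small, the claim follows.

Starting from the affine node, the first three nodes of $A_j$ have marks $1,2,3$. Let $\omega_1,\omega_2,\omega_3$ be the corresponding fundamental coweights of $L$. Then $\beta_k(\omega_i)=-i/4$. Also $h/2$ is a coweight of $L$, so $\beta_k(h/2)\in\frac14\bz$. We can therefore choose $\omega\in\{0,\omega_1,\omega_2,\omega_3\}$ so that $\xi=h/2+\omega$ satisfies $\beta_k(\xi)\in\frac14+\bz$. This $\xi$ is a logarithm of $c$.

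On the positive roots of $A_j$, the values of $\xi$ lie between $1$ and $j+1<m$. On the other roots of $L$, it agrees with $h/2$, whose values are less than $m$ in absolute value. Hence $R_\xi$ is the root system of $Z_L(h)$. By \eqref{eq:JM}, the pair $(c,e)$ is generic. This completes the proof of Proposition \ref{prop:main} and Theorem \ref{thm:main}. \qed

\subsection{Consequences}

We keep the assumption that $G$ has connected centre and simply connected derived group.

\begin{Cor}
Suppose that $\pi_\chi$ is a subrepresentation of $I(\chi)$. Then all unramified Whittaker functions of $I(\chi)$ vanish identically if and only if $e_s$ is not small.
\end{Cor}

\begin{proof}
The $K$-fixed vector generates $\pi_\chi$. Every Whittaker functional on $\pi_\chi$ extends to $I(\chi)$, because the twisted Jacquet functor is exact.
\end{proof}

\begin{Cor}
Let $\pi$ be an irreducible generic representation with $\pi^I\ne0$, and let $(s,e,\varrho)$ be the parameter of $\pi^I$, normalized as in Sect.~\ref{sec:unram}. Then $e$ is small.
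\end{Cor}

\begin{proof}
Combine Propositions \ref{prop:translate}(2) and \ref{prop:main}.
\end{proof}

This is a bound of the type conjectured for wavefront sets in \cite{GLLS}.

\begin{Ex}
For $\GL_r$, the Jordan blocks of $e_s$ correspond to the strings $x,qx,q^2x,\dots$ in the canonical decomposition of $s$. The theorem says that $\pi$ is generic exactly when no string has more than $n_\al$ terms. This agrees with \cite{Cai19,GWZ26}.
\end{Ex}

\begin{Ex}[Continuation of Example \ref{ex:G2}]
For $G_2$ with $m=2$, only the regular and subregular orbits fail to be small. So exactly four unramified representations are not generic. One is the theta representation. The other three have $e_s$ subregular and $c$ of order $1$, $2$ or $3$.
\end{Ex}

\begin{Ex}\label{ex:E6}
Let $R=E_6$ and $m=8$. Take $s=q^{h/2}$, where $h$ belongs to the orbit $E_6(a_1)$. The highest root takes the value $16$ on $h$, so $\pi$ is not generic. However, $s$ is not the parameter of a theta representation of $E_6$. Moreover, each factor of a proper root subsystem has Coxeter number at most $8$, so its theta representation is generic. Thus this failure of genericity is not inherited from a theta representation of any root subsystem.
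\end{Ex}

\begin{thebibliography}{GWZ26}

\bibitem[AA07]{AA07} P. Achar and A.-M. Aubert, \emph{Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu 6 (2007).

\bibitem[Ara15]{Ara15} T. Arakawa, \emph{Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[BM89]{BM89} D. Barbasch and A. Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. 98 (1989).

\bibitem[BM94]{BM94} D. Barbasch and A. Moy, \emph{Whittaker models with an Iwahori fixed vector}, Contemp. Math. 177 (1994).

\bibitem[BoM83]{BoM83} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).

\bibitem[BP]{BP} V. Buciumas and M. Patnaik, \emph{Metaplectic covers of $p$-adic groups and quantum groups at roots of unity}, Duke Math. J.

\bibitem[Cai19]{Cai19} Y. Cai, \emph{Unramified Whittaker functions for certain Brylinski-Deligne covering groups}, arXiv preprint (2019).

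\bibitem[Car85]{Car85} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[CS80]{CS80} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).

\bibitem[Gao17]{Gao17} F. Gao, \emph{Distinguished theta representations for certain covering groups}, Pacific J. Math. 290 (2017).

\bibitem[Gao20]{Gao20} F. Gao, \emph{Kazhdan-Lusztig representations and Whittaker space of some genuine representations}, Math. Ann. 376 (2020).

\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori-Hecke algebras, Gelfand-Graev representations, and some applications}, J. Eur. Math. Soc.

\bibitem[GLLS]{GLLS} F. Gao, B. Liu, C.-H. Lo and F. Shahidi, \emph{Covering Barbasch-Vogan duality and wavefront sets of genuine representations}, preprint.

\bibitem[GT22]{GT22} F. Gao and W.-Y. Tsai, \emph{On the wavefront sets associated with theta representations}, Math. Z. 301 (2022).

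\bibitem[GWZ26]{GWZ26} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of $\GL$-covers of Kazhdan-Patterson or Savin types}, arXiv:2604.01585.

\bibitem[Gin18]{Gin18} D. Ginzburg, \emph{Non-generic unramified representations in metaplectic covering groups}, Israel J. Math. 226 (2018).

\bibitem[KOW]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{Stable wavefront sets for theta representations}, preprint.

\bibitem[KL87]{KL87} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne-Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).

\bibitem[KP84]{KP84} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[Li92]{Li92} J.-S. Li, \emph{Some results on the unramified principal series of $p$-adic groups}, Math. Ann. 292 (1992).

\bibitem[Lus04]{Lus04} G. Lusztig, \emph{An induction theorem for Springer's representations}, Adv. Stud. Pure Math. 40 (2004).

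\bibitem[Lus09]{Lus09} G. Lusztig, \emph{Unipotent classes and special Weyl group representations}, J. Algebra 321 (2009).

\bibitem[McN12]{McN12} P. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, Progr. Math. 300 (2012).

\bibitem[McN16]{McN16} P. McNamara, \emph{The metaplectic Casselman-Shalika formula}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[PP17]{PP17} M. Patnaik and A. Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, Adv. Math. 313 (2017).

\bibitem[Ree00]{Ree00} M. Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. 520 (2000).

\bibitem[Ree02]{Ree02} M. Reeder, \emph{Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series representations}, Represent. Theory 6 (2002).

\bibitem[SSV21]{SSV21} S. Sahi, J. Stokman and V. Venkateswaran, \emph{Metaplectic representations of Hecke algebras, Weyl group actions, and associated polynomials}, Selecta Math. 27 (2021).

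\bibitem[Sav04]{Sav04} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. 566 (2004).

\bibitem[Suz98]{Suz98} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. 120 (1998).

\end{thebibliography}

\end{document}
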